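# Minimizing cost register automata over a field: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benalioua, Lhote and Reynier characterized the numbers of states and registers needed to compute a rational series by a linear or affine cost register automaton. They deduced that state-register minimization is in NEXPTIME and that register minimization is in 2-EXPTIME. We give a short proof of all three results. It includes a complete proof of the hard ingredient, a doubly exponential bound on the length of the hull, which the original paper imports. We also show that register-minimal automata can require doubly exponentially many states.

## 1. Statement and background

Let $K$ be a field and $\Sigma$ a finite nonempty alphabet. A *weighted automaton* (WA) $(u,\mu,v)$ of dimension $d$ consists of a row vector $u\in K^d$, a monoid morphism $\mu:\Sigma^*\to K^{d\times d}$ and a column vector $v$. It computes $f(w)=u\mu(w)v$. It is *minimal* if no WA of smaller dimension computes $f$. The case $d=0$ is trivial, so we assume $d\ge1$.

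We treat two settings at once.

- In the *linear* setting, a **flat** is a vector subspace and an **admissible map** is a linear map.
- In the *affine* setting, a flat is an affine subspace and an admissible map is an affine map.

We write $\langle A\rangle$ for the smallest flat containing $A$, with the convention $\langle\emptyset\rangle=\emptyset$.

A *cost register automaton* (CRA) with $k$ registers is a complete deterministic finite automaton equipped with an initial vector in $K^k$, an admissible update $K^k\to K^k$ on each transition, and an admissible output map $K^k\to K$ at each state. On a word, it applies the updates along the run and then the output map of the last state.

An *invariant* of a WA is a finite union of flats that contains $u$ and is mapped into itself by every $\mu(a)$. These are the Z-linear and Z-affine invariants of [BLR]. Over an infinite field,

$$\text{a flat contained in a finite union of flats is contained in one of them.}\tag{1}$$

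An invariant therefore has finitely many maximal flats. Its *length* is their number, and its *dimension* is the largest of their dimensions. The smallest invariant is the *hull*.

**Theorem A** (Benalioua–Lhote–Reynier [BLR]). *The following hold in both settings.*

1. *Let $K$ be infinite, and take any minimal WA for $f$. Then $f$ has a CRA with at most $n$ states and at most $k$ registers if and only if this WA has an invariant of length at most $n$ and dimension at most $k$.*
2. *Fix a number field $K$. Given a WA and integers $n,k$ in binary, the existence of an equivalent CRA with at most $n$ states and at most $k$ registers is decidable in NEXPTIME.*
3. *Fix a number field $K$. Given a WA and $k$, the existence of an equivalent CRA with at most $k$ registers is decidable in 2-EXPTIME. The hull is also computable in doubly exponential time.*

*In parts 2 and 3, the algorithm outputs such a CRA when one exists.*

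### Previous proofs

Bell and Smertnig introduced the linear hull and showed that it detects determinizability [BS21]. They later proved it computable [BS23]. For polynomially ambiguous WA over $\mathbb Q$, determinizability is in PSPACE [JMP]. To my knowledge, Theorem A still gives the best general bounds, and [BLR] together with [BS23] is its only proof.

That proof obtains part 1 by converting a CRA into a WA and tracking an invariant through left and right minimization. Part 2 uses a small-representation lemma for invariants. Part 3 uses a procedure that merges flats, justified by a combinatorial lemma, together with a doubly exponential bound on the length of the hull.

This length bound is the difficult step. It is quoted from a sketch in [BS23], which accompanies their algorithm for the linear Zariski closure of a matrix semigroup. That development treats one invertible matrix, then groups (using the Burnside–Schur theorem), and then semigroups by a recursion. For the affine hull, [BLR] states that the argument can be adapted.

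### What is new

Our proof of part 1 is a direct argument with residuals, and part 2 follows by guessing the underlying finite automaton. In part 3, we list candidate flats and delete those without a successor. The main simplification is that we prove the length bound directly, without computing any closure. We prove the following more general statement.

**Theorem B.** *A monoid generated by $\sigma\ge1$ matrices in $\mathbb Q^{d\times d}$ has at most*
$$c(d,\sigma)=\bigl(3\cdot 6^{d^2}\sigma^2\bigr)^{2^{d(d+2)}}$$
*irreducible components in the Zariski topology.*

We also address a question of [BLR], which leaves a gap between exponential and doubly exponential hull length.

**Theorem C.** *For every $m\ge2$ there is a WA over $\mathbb Q$ of dimension $4m$, with $m(m+1)$ letters and weights in $\{0,1,2\}$, with the following property. In either setting, every equivalent CRA with the least possible number of registers has at least $2^{\lfloor(2^m-1)/m\rfloor}$ states. The hull of an equivalent minimal WA has at least this length.*

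Thus doubly exponential time is unavoidable if the CRA must be output. This gives no lower bound for the decision problem. Theorem C is not used to prove Theorem A.

### Tools and credit

Besides linear algebra and the elementary topology recalled in Section 3, we use two classical results.

- **Dirichlet's theorem.** If $\gcd(a,n)=1$, there are infinitely many primes $p\equiv a\pmod n$.
- **Schützenberger's minimization.** Over a fixed number field, an equivalent minimal WA is computable in polynomial time [Sak, Chapter III].

Several ideas are borrowed, and all are proved below in the form needed. Using flats as states comes from [BS21, BLR], and the residual argument is the classical Hankel-matrix one. Lemma 2 adapts Minkowski's argument for finite groups [Min]. Lemma 4 is known up to the constant [ANSW, GLSW], and related uses of exterior algebra appear in [HOPW, BHKST]. The sample in Section 4 is computed by the method of [MS].

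Our induction on rank follows the same scheme as [GLSW, Theorem 1], which counts congruence classes by replacing factors with representatives. Irreducible components can overlap and need not define a congruence, so that replacement is not available here. Lemma 3 is the new step that takes its place.

## 2. The characterization and the NEXPTIME bound

Call a finite family of flats in $K^d$ **stable** if some member contains $u$ and, for every member $V$ and letter $a$, some member contains $V\mu(a)$.

The union of a stable family is an invariant. Conversely, over an infinite field, the maximal flats of an invariant form a stable family, by (1). So Theorem A(1) follows from the next proposition, which holds over every field.

**Proposition 1.** *Let $(u,\mu,v)$ be a minimal WA for $f$. Then $f$ has a CRA with at most $n$ states and at most $k$ registers if and only if there is a stable family of at most $n$ flats, each of dimension at most $k$.*

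*Proof.* Given such a family, use its members as states. For each member $V$, choose admissible maps $\alpha_V:K^d\to K^k$ and $\beta_V:K^k\to K^d$ with $\beta_V(\alpha_V(x))=x$ for $x\in V$.

Start in a member $V_0\ni u$ with register vector $\alpha_{V_0}(u)$. On letter $a$, move from $V$ to a chosen member $W\supseteq V\mu(a)$, with update $\xi\mapsto\alpha_W(\beta_V(\xi)\mu(a))$. At $V$, output $\beta_V(\xi)v$. By induction, the configuration $(V,\xi)$ after reading $w$ satisfies $\beta_V(\xi)=u\mu(w)\in V$. Hence this CRA computes $f$.

Conversely, take a CRA for $f$ with $k$ registers. For each reachable state $q$, put
$$V_q=\langle\, u\mu(w): w\text{ leads to }q\,\rangle.\tag{2}$$
These flats form a stable family, so it remains to bound their dimensions.

Let $f_w\in K^{\Sigma^*}$ be the residual $w'\mapsto f(ww')$. The function computed from state $q$ depends admissibly on the register vector in $K^k$. Therefore
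$$\text{the residuals }f_w\text{ of the words }w\text{ leading to }q\text{ lie in a flat of dimension at most }k.\tag{3}$$
The linear map $\Phi:x\mapsto(w'\mapsto x\mu(w')v)$ sends $u\mu(w)$ to $f_w$. Its kernel is preserved by every $\mu(a)$ and annihilated by $v$, so $K^d/\ker\Phi$ carries a WA for $f$. By minimality, $\Phi$ is injective. Now (3) gives $\dim V_q\le k$. ∎

The CRA is built from the family in polynomial time. In the algorithms we may assume $k\le d$, since one state and $d$ registers always suffice.

**Proof of Theorem A(2).** Minimize the WA and guess a complete deterministic automaton $(Q,q_0,\delta)$ with at most $n$ states. Compute the flats (2), and accept if all have dimension at most $k$. By the preceding proof, some guess is accepted exactly when the required CRA exists, and any accepted guess yields one.

To compute the flats, keep a list $L_q$ for each state. Initially $L_{q_0}=\{u\}$ and the other lists are empty. While some $x\in L_q$ and letter $a$ satisfy $x\mu(a)\notin\langle L_{\delta(q,a)}\rangle$, add $x\mu(a)$ to $L_{\delta(q,a)}$. There are at most $n(d+1)$ additions, and at the end $\langle L_q\rangle=V_q$.

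Every listed vector is $u\mu(w)$ for a word of length at most $n(d+1)$. So the bit complexity is polynomial in $n$ and the size of the WA. ∎

## 3. Counting the components of a matrix monoid

Give $\mathbb Q^N$ the Zariski topology, whose closed sets are the common zero sets of polynomials over $\mathbb Q$. Give subsets the induced topology. A nonempty set is *irreducible* if, whenever finitely many closed sets cover it, one of them contains it. We use the following standard facts.

- Descending chains of closed sets stabilize.
- Every set $T$ has finitely many maximal irreducible subsets, its *components*. They are closed in $T$, and every irreducible subset of $T$ lies in one of them. Their number is the least number of irreducible sets with union $T$. A dense subset of $T$ has the same number of components as $T$.
- Polynomial images and Cartesian products of irreducible sets are irreducible. In particular, if $X,Y$ are irreducible sets of matrices, so is $XY=\{xy:x\in X,\ y\in Y\}$.

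The statement about products needs no algebraic closure. If closed sets $F_1,\dots,F_\ell$ cover $X\times Y$, then the closed sets $\{x:\{x\}\times Y\subseteq F_i\}$ cover $X$, so one of them contains $X$.

### 3.1 Invertible matrices

**Lemma 2.** *Every subsemigroup of $\mathrm{GL}_r(\mathbb Q)$ has at most $6^{r^2}$ components.*

*Proof.* Assume it is nonempty, and replace it by its closure $G$ in $\mathrm{GL}_r(\mathbb Q)$. This is still a semigroup, because translations are continuous. For $g\in G$, the chain of closed sets $G\supseteq gG\supseteq g^2G\supseteq\cdots$ stabilizes, so $gG=G$. Thus $G$ is a group.

Left translations permute the $n$ components of $G$. Some point lies in only one component, so every point does. It follows that the component $G_0$ containing the identity $I$ is its own stabilizer, and is a subgroup of index $n$. Since $G\setminus G_0$ is closed in $G$, some polynomial $h$ with integer coefficients vanishes on it and has $h(I)\ne0$.

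Let $\Gamma$ be the group generated by $n$ coset representatives of $G_0$. For every sufficiently large prime $p$, reduction modulo $p$ is a homomorphism $\Gamma\to\mathrm{GL}_r(\mathbb F_p)$, and $p\nmid n\,h(I)$. If $g$ is in its kernel, then $h(g)\equiv h(I)\not\equiv0\pmod p$, so $g\in G_0$. Hence $n=[\Gamma:\Gamma\cap G_0]$ divides
$$|\mathrm{GL}_r(\mathbb F_p)|=p^{r(r-1)/2}\prod_{i=1}^r(p^i-1),$$
and therefore divides $\prod_{i=1}^r(p^i-1)$.

Write $n=n_1n_2$ with $n_1$ odd and $n_2$ a power of $2$. By Dirichlet's theorem we can take $p\equiv2\pmod{n_1}$ and $p\equiv3\pmod{n_2}$. Then $n_1$ divides $\prod_i(2^i-1)$ and $n_2$ divides $\prod_i(3^i-1)$. So $n\le6^{r(r+1)/2}\le6^{r^2}$. ∎

### 3.2 Products with prescribed ends

Let $S\subseteq\mathbb Q^{d\times d}$ be a monoid containing $I$, let $1\le r\le d$, and put $C=6^{d^2}$. Matrices act on row vectors.

**Lemma 3.** *Let $Y,Y'\subseteq S$ be irreducible sets of matrices of rank at most $r$, and suppose that $Y'Y$ contains a matrix of rank $r$. Then the rank-$r$ matrices in $YSY'$ are covered by at most $C$ components of $S$.*

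*Proof.* First fix $(y,y')\in Y\times Y'$ with $\operatorname{rank}(y'y)=r$. Then $\mathbb Q^d=\operatorname{im}y'\oplus\ker y$. Every rank-$r$ matrix in $ySy'$ has image $\operatorname{im}y'$ and kernel $\ker y$. In a basis adapted to this decomposition, it has the form $\operatorname{diag}(g,0)$ with $g\in\mathrm{GL}_r(\mathbb Q)$. These matrices form a semigroup. By Lemma 2, they are covered by at most $C$ components of $S$.

Now let $(y,y')$ vary. For each family $J$ of at most $C$ components of $S$, let $F_J$ be their union together with all matrices in $S$ of rank less than $r$. This set is closed in $S$. Hence
$$\Omega_J=\bigcap_{s\in S}\{(y,y')\in Y\times Y': ysy'\in F_J\}$$
is closed in $Y\times Y'$.

By the first paragraph, $Y\times Y'$ is covered by the finitely many sets $\Omega_J$ and the proper closed subset where $\operatorname{rank}(y'y)<r$. Since $Y\times Y'$ is irreducible, it equals some $\Omega_J$. ∎

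### 3.3 Cutting a product into blocks

**Lemma 4.** *Let $y_1,\dots,y_t$ be $d\times d$ matrices such that every $y_i$ and every $y_iy_{i+1}$ has rank $r$. Call a segment $y_i,\dots,y_j$ a* block *if $i=j$ or $\operatorname{rank}(y_jy_i)=r$. Then the sequence can be cut into at most $2^d$ blocks.*

*Proof.* Write $y_i=A_iB_i$, with $A_i$ of size $d\times r$ and $B_i$ of size $r\times d$. Let $a_i,b_i\in\mathbb Q^{\binom dr}$ be their vectors of $r\times r$ minors, which are nonzero. By the Cauchy–Binet formula,
$$\operatorname{rank}(y_jy_i)=r\iff\det(B_jA_i)\ne0\iff b_j\cdot a_i\ne0.$$
We show by induction on $t$ that $2\dim\operatorname{span}(b_1,\dots,b_t)$ blocks suffice. This number is at most $2\binom dr\le2^d$.

The case $t\le1$ is clear. Otherwise $b_1\cdot a_2\ne0$, so there is a largest $j$ with $b_j\cdot a_2\ne0$. Cut off the block $y_1$ and, if $j\ge2$, the block $y_2,\dots,y_j$. The remaining vectors $b_{j+1},\dots,b_t$ are orthogonal to $a_2$, whereas $b_1$ is not. They therefore span a smaller space, and induction applies. ∎

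### 3.4 Proof of Theorem B

Let $S$ have $\sigma$ generators, and let $S_r$ be its set of matrices of rank at least $r$. Put
$$N_d=3C\sigma^2,\qquad N_r=N_{r+1}^{\,2^{d+2}}.$$
We show for $r=d,\dots,1$ that $S_r$ is covered by at most $N_r$ components of $S$. This suffices, because $S\subseteq S_1\cup\{0\}$ and $N_1+1\le N_0=c(d,\sigma)$.

The case $r=d$ follows from Lemma 2. Let $r<d$, and let $\mathcal X$ be a family of at most $N=N_{r+1}$ components covering $S_{r+1}$.

For $X\in\mathcal X$ and a generator $g$, the set $Xg$ is irreducible. So it lies in a member of $\mathcal X$ or in the closed set of matrices of rank at most $r$. Let $\mathcal Y$ consist of the sets $Xg$ of the latter kind. Then $|\mathcal Y|\le\sigma N$.

Every $s\in S$ can be written
$$s=y_1\cdots y_t\,x,\qquad t\ge0,\quad y_i\in\textstyle\bigcup\mathcal Y,\quad x\in\bigcup\mathcal X.\tag{4}$$
Indeed, this holds for $s=I\in S_{r+1}$. To multiply (4) by a generator $g$, either replace $x$ by $xg\in\bigcup\mathcal X$, or put $y_{t+1}=xg\in\bigcup\mathcal Y$ and restart with $x=I$.

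Let $\mathcal B$ consist of $\{I\}$, the members of $\mathcal Y$, and the components given by Lemma 3 for each pair $(Y,Y')\in\mathcal Y^2$ satisfying its hypothesis. All of these are irreducible subsets of $S$, and
$$|\mathcal B|\le1+\sigma N+C\sigma^2N^2\le N^3.$$

If $s\in S_r$, then every factor $y_i\cdots y_j$ in (4) has rank exactly $r$. Cut $y_1,\dots,y_t$ into at most $2^d$ blocks by Lemma 4. The product of each block lies in a member of $\mathcal B$. This is clear for a single matrix and follows from Lemma 3 for a longer block.

Thus $S_r$ is covered by the sets $Z_1\cdots Z_{2^d}X$ with $Z_i\in\mathcal B$ and $X\in\mathcal X$. Each is an irreducible subset of $S$, so it lies in a component. There are at most $N^{3\cdot2^d+1}\le N_r$ such sets. ∎

## 4. Register minimization

Let $K$ be a number field of degree $e$. Let $(u,\mu,v)$ be a WA of dimension $d$, and put $R=u\mu(\Sigma^*)$.

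Identify $K^d$ with $\mathbb Q^{de}$, with the topology of Section 3. Flats are then closed, and each $\mu(a)$ acts as a rational matrix. By Theorem B, $R$ has at most $c=c(de,|\Sigma|)$ components $R_i$. Let $\mathcal H$ be the family of inclusion-maximal flats among the $\langle R_i\rangle$, with spans taken over $K$. Then $|\mathcal H|\le c$.

**Lemma 5.** *The family $\mathcal H$ is stable. If $\mathcal F$ is any stable family, each member of $\mathcal H$ is contained in a member of $\mathcal F$. In particular, $\bigcup\mathcal H$ is the hull.*

*Proof.* Some $R_i$ contains $u$. Each $R_i\mu(a)$ is an irreducible subset of $R$, so it lies in some $R_j$. Hence $\langle R_i\rangle\mu(a)\subseteq\langle R_j\rangle$, which proves stability. The members of $\mathcal F$ are closed and cover $R$, so each $R_i$ lies in one of them. ∎

### A finite sample of $R$

Let $\nu(x)$ be the vector of all monomials of degree at most $c$ in the coordinates of $x\in K^d$. It has at most $D=(c+1)^d$ entries.

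Start with $P=\{u\}$. While some $x\in P$ and letter $a$ have $\nu(x\mu(a))$ outside the $K$-linear span of $\nu(P)$, add $x\mu(a)$ to $P$. This stops with $|P|\le D$, and every point of $P$ is $u\mu(w)$ for some $|w|<D$.

For each $a$, the vector $\nu(x\mu(a))$ is a linear function of $\nu(x)$. So, by induction on words, the final span of $\nu(P)$ contains $\nu(R)$. Consequently,
$$\text{every polynomial over }K\text{ of degree at most }c\text{ that vanishes on }P\text{ vanishes on }R.\tag{5}$$

Call a flat a **candidate** if it equals $\langle A\rangle$ for some $A\subseteq P$ with $1\le|A|\le d+1$.

**Lemma 6.** *Every member of $\mathcal H$ is a candidate.*

*Proof.* Let $V=\langle R_i\rangle\in\mathcal H$. It suffices to show that $V=\langle P\cap V\rangle$, so suppose not.

Consider $\langle P\cap V\rangle$ and the members of $\mathcal H$ other than $V$. These are at most $c$ closed sets, they cover $P$, and none contains $R_i$. By irreducibility, some $x\in R_i$ lies outside all of them. For each of these sets, choose a $K$-affine function that vanishes on it but not at $x$. The product of these functions contradicts (5). ∎

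### Proof of Theorem A(3)

To *prune* a finite family of flats, repeatedly delete a member $V$ for which some $V\mu(a)$ lies in no remaining member. Pruning *succeeds* if a survivor contains $u$, and the survivors then form a stable family. Members of a stable subfamily are never deleted. So pruning succeeds exactly when there is a stable subfamily.

The algorithm is as follows.

1. Minimize the WA and compute $P$.
2. Prune the family of candidates of dimension at most $k$.
3. If pruning succeeds, output the CRA of Proposition 1. Otherwise reject.

Any CRA that is output computes $f$ with at most $k$ registers. Conversely, suppose such a CRA exists. By Proposition 1 and Lemma 5, all members of $\mathcal H$ have dimension at most $k$. By Lemma 6 they are candidates, so pruning succeeds.

To compute the hull of an arbitrary WA, omit the minimization. By (1) and Lemmas 5 and 6, a candidate $V$ lies in the hull if and only if pruning fails on the family of candidates that do not contain $V$. The hull is the union of the candidates that lie in it.

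There are at most $(D+1)^{d+1}$ candidates. The points of $P$ and their monomial vectors have bit size polynomial in $D$ and the input size. Each test is Gaussian elimination. The total time is therefore polynomial in the input size and in
$$c^{d^2}\le(2|\Sigma|)^{2^{O(d^2)}}.$$
This completes the proof of Theorem A. ∎

## 5. Proof of Theorem C

**The series.** Let $\Sigma=\{1,\dots,m\}\times\{0,\dots,m\}$, and call $i$ the *level* of the letter $(i,j)$. There are $m$ tokens, each *fresh*, *used* or *dead*, and a vector $z\in\mathbb Z^m$. Initially all tokens are fresh and $z=0$. The letter $(i,j)$ acts as follows.

- Token $i$ changes from fresh to used, or from used to dead.
- Every living token $h<i$ becomes fresh. All other statuses are unchanged.
- The vector $z$ becomes $2z+e_j$, where $e_1,\dots,e_m$ is the standard basis and $e_0=0$.

Let $f(w)$ be the sum of $z_i$ over the tokens $i$ alive after reading $w$.

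For each token $i$ and each of the two living statuses, use two coordinates. They hold $(1,z_i)$ if the token has that status, and $(0,0)$ otherwise. All updates are linear with coefficients in $\{0,1,2\}$. This gives a WA of dimension $4m$ for $f$.

**Few registers suffice.** Call a word *safe* if it kills no token. Equivalently, between any two letters of the same level there is a letter of higher level. A safe word has at most one letter of its highest level, so by induction it has length at most $2^m-1$.

A CRA can therefore remember its whole input in its state while that input is safe. Afterwards it remembers the statuses in its state and keeps the values $z_i$ of the living tokens in registers. This gives an affine CRA with $m-1$ registers. Adding a register that holds the constant $1$ gives a linear CRA with $m$ registers.

**Many states are necessary.** Define the ruler sequence by $\pi_1=1$ and $\pi_i=\pi_{i-1}\,i\,\pi_{i-1}$. A word $w$ with level sequence $\pi_m$ has length $2^m-1$ and leaves every token used. For such a word,
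$$f(w\,(i,0))=2\sum_{h\ne i}z_h\quad(1\le i\le m),\qquad f(w\,(1,2))-f(w\,(1,0))=1.$$
Since $m\ge2$, these equations give a linear map, independent of $w$, that sends the residual $f_w$ to $(1,z)\in\mathbb Q^{m+1}$.

Take a linear CRA for $f$ with at most $m$ registers, or an affine one with at most $m-1$. By (3), the vectors $(1,z)$ of those words $w$ that lead to a given state lie in a proper vector subspace of $\mathbb Q^{m+1}$. The corresponding vectors $z$ thus lie in an affine hyperplane of $\mathbb Q^m$.

Put $t=\lfloor(2^m-1)/m\rfloor$. Reserve disjoint sets of $t$ positions of $w$, one set for each $j\in\{1,\dots,m\}$. At a position reserved for $j$, choose the second coordinate of the letter freely from $\{0,j\}$. Use $0$ at the remaining positions.

The resulting vectors $z$ form a grid $E_1\times\dots\times E_m$ with $|E_j|=2^t$. A hyperplane contains at most $2^{t(m-1)}$ of its $2^{tm}$ points. So the CRA has at least $2^t$ states.

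Finally, by Theorem A(1), the hull of a minimal WA for $f$ has dimension at most $m$ in the linear setting and at most $m-1$ in the affine setting. Applying Theorem A(1) again shows that its length is at least $2^t$. ∎

## References

- **[ANSW]** R. Ait El Manssour, M. Naraghi, M. Shirmohammadi, J. Worrell. *Algebraic closure of matrix sets recognized by 1-VASS.* arXiv:2507.09373.
- **[BHKST]** G. Bumpus, C. Haase, S. Kiefer, P.-I. Stoienescu, J. Tanner. *On the size of finite rational matrix semigroups.* ICALP 2020.
- **[BLR]** Y. I. Benalioua, N. Lhote, P.-A. Reynier. *Minimizing cost register automata over a field.* MFCS 2024; arXiv:2307.13505.
- **[BS21]** J. Bell, D. Smertnig. *Noncommutative rational Pólya series.* Selecta Mathematica 27 (2021).
- **[BS23]** J. Bell, D. Smertnig. *Computing the linear hull: Deciding Deterministic? and Unambiguous? for weighted automata over fields.* LICS 2023; arXiv:2209.02260.
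- **[GLSW]** R. Guttenberg, N. Lhote, M. Shirmohammadi, J. Worrell. *Burnside problems for matrix semigroup quotients with applications to border complexity.* arXiv:2611.26102.
- **[HOPW]** E. Hrushovski, J. Ouaknine, A. Pouly, J. Worrell. *Polynomial invariants for affine programs.* LICS 2018; arXiv:1802.01810.
- **[JMP]** I. Jecker, F. Mazowiecki, D. Purser. *Determinisation and unambiguisation of polynomially-ambiguous rational weighted automata.* arXiv:2310.02204.
- **[Min]** H. Minkowski. *Zur Theorie der positiven quadratischen Formen.* J. reine angew. Math. 101 (1887).
- **[MS]** M. Müller-Olm, H. Seidl. *A note on Karr's algorithm.* ICALP 2004.
- **[Sak]** J. Sakarovitch. *Elements of Automata Theory.* Cambridge University Press, 2009.
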